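# Do Cuts Determine How Many Queries Will Resolve Common Randomness?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terminals holding correlated signals create common randomness for a subset of them by public discussion. A querier hears the discussion and has a correlated signal of its own. Without such side information, the cuts of the set of terminals decide whether the querier needs exponentially many queries and whether a secret key exists. We show that this fails with side information as soon as one terminal is a helper. For any number $m\ge3$ of terminals, there are sources for which one query resolves any reliable common randomness, although every relevant cut supports a secret key of arbitrarily large rate.

The proof rests on a new upper bound for all finite sources, in which helpers are revealed to the querier in succession, each at the price of a conditional mutual information. This bound is a strong converse. It is never weaker than the Gohari–Anantharam bound, and it can vanish when the latter is arbitrarily large. We show also that every source obeys a dichotomy between a bounded and an exponential number of queries. Finally, we prove a strong converse for the wiretap secret key capacity of acyclic linear sources with noisy linear side information, without a formula for that capacity.

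## I. Introduction

An observer of a public discussion tries to find the common randomness (CR) $L$ that it creates, by asking questions of the form "Is $L=l$?" Tyagi and Narayan [1] showed that the largest exponent of the number of questions equals the secret key (SK) capacity of [2], whatever the probability of agreement. They noted that the exponent still bounds SK capacity when the observer has side information, but did not determine it. In that case the capacity is unknown even for two terminals [3], [4]. Is the two-terminal problem the only obstacle? That is, if a key can be made across every cut that separates the terminals seeking it, can they obtain one?

As an illustration, let terminal 3 hold a uniform bit $S$. Terminals 1 and 2 see $S$ through independent binary symmetric channels with crossover probability $p$, and the querier sees the integer sum of their two bits. Terminals 1 and 2 seek a key, and terminal 3 helps.

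Suppose that terminal 3 is merged with terminal 1. The merged terminal can announce the positions at which the bit of terminal 1 was flipped. There the sum is usually 1 and reveals nothing, which yields a key of rate $p(1-p-h(p))$. The same holds if terminal 3 is merged with terminal 2.

Yet the three separate terminals obtain nothing. The two noisy bits are independent given $S$, so terminal 3 knows whatever terminals 1 and 2 agree on. The sum is a sufficient statistic for $S$, so the querier knows whatever terminal 3 shares with them. Interactive communication preserves both conditional independences, and the converse needs both.

Our main contribution turns this observation into a general converse (Theorem 2). We use it to construct sources of zero capacity in which all relevant cuts have arbitrarily large capacity (Theorem 1). When two terminals seek the key, the capacity can be zero and yet become arbitrarily large upon merging any two terminals. Hence no converse that coalesces terminals can decide even whether the capacity is positive. Two further results concern the dependence on the error probability. Theorem 3 is a sharp strong converse for all sources of zero capacity. Theorem 4 is a strong converse for a class of sources whose capacity is not known.

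The closest earlier bounds reveal side information to the terminals [2], [6], or replace it by an auxiliary variable, as Gohari and Anantharam do [8]. Renner and Wolf [7] reveal an extra variable to the eavesdropper at the price of its entropy. Our new step charges less when that variable is held by helpers. The proofs of zero capacity in [13] go through cuts, and that in [14] through a single auxiliary variable. A single-copy quantum relative of Theorem 1 appears in [18].

Strong converses for bounds that reveal side information are in [11], and we borrow the change-of-measure method of [12]. The repetition argument behind Theorem 3 is due, for two terminals, to Orlitsky and Wigderson [10] and to Gohari, Günlü and Kramer [9]. Quantum forms of its inequality appear in [19]. Linear sources with a noiseless linear wiretapper are studied in [15].

We do not obtain a capacity formula, nor a strong converse for every source; see Section VIII.

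Section II gives the model and the results, and Section III the tools. Sections IV and V prove Theorems 1 and 2. Sections VI and VII prove Theorems 3 and 4.

## II. Main Results

Let $\mathcal M=\{1,\dots,m\}$. A *source* is a collection of finite-valued random variables (rvs) $(X_{\mathcal M},Z)$, where $X_B=(X_i,\ i\in B)$. In $n$ independent and identically distributed (i.i.d.) repetitions, terminal $i$ observes $X_i^n$ and the querier observes $Z^n$. Terminal $i$ also has a finite-valued randomizer $\Omega_i$. The randomizers are independent of each other and of the source. Write $V_i=(X_i^n,\Omega_i)$.

Fix $\mathcal A\subseteq\mathcal M$ with $|\mathcal A|\ge2$. The terminals outside $\mathcal A$ are *helpers*. Logarithms and exponentials have base 2, and $h$ is the binary entropy.

**Definition 1.** *Interactive communication* is a finite sequence $\mathbf F=(F_1,\dots,F_r)$ in which $F_t$ is a function of $(V_{i_t},F^{t-1})$, for a fixed order of speakers $i_1,\dots,i_r$. An rv $L=L(V_{\mathcal M})$ is *$\epsilon$-CR* for $\mathcal A$ if there are estimates $L_i=L_i(V_i,\mathbf F)$ with
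$$\mathrm P(L_i=L,\ i\in\mathcal A)\ge1-\epsilon .$$

**Definition 2.** A *query strategy* $q(\cdot\mid\mathbf F,Z^n)$ numbers the values of $L$ as $1,2,\dots$ for each value of $(\mathbf F,Z^n)$. An exponent $E\ge0$ is *$\epsilon$-achievable* if, for each $\epsilon'>0$ and all large $n$, some $\epsilon$-CR satisfies
$$\mathrm P\big(q(L\mid\mathbf F,Z^n)\ge\exp(nE)\big)\ge1-\epsilon'\quad\text{for every }q .$$
The supremum of such exponents is $E^*(\epsilon)$.

**Definition 3.** A rate $R$ is an *$\epsilon$-achievable SK rate* if there are $\epsilon$-CRs $K$, each equal to the estimate of one of the terminals in $\mathcal A$, such that
$$\liminf_n\frac1n\log\|K\|\ge R,\qquad s_{var}\to0 .$$
Here $\|K\|$ is the size of the range of $K$, and $s_{var}$ is the variational distance between $\mathrm P_{K\mathbf FZ^n}$ and $\mathrm P_{\rm unif}\times\mathrm P_{\mathbf FZ^n}$. The supremum of such rates is $C(\epsilon)$. The *SK capacity* is $C=\inf_{0<\epsilon<1}C(\epsilon)$.

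A list of $\gamma$ values determined by $(\mathbf F,Z^n)$ contains $K$ with probability at most
$$\gamma/\|K\|+s_{var}. \tag{1}$$
Therefore $C\le C(\epsilon)\le E^*(\epsilon)$.

A partition $\pi$ of $\mathcal M$ *splits* $\mathcal A$ if at least two of its parts meet $\mathcal A$. A *cut* is a partition with two parts. Let $C_\pi$ be the SK capacity when each part acts as one terminal and the parts meeting $\mathcal A$ seek the key. Clearly $C\le C_\pi$.

**Theorem 1.** *Let $m\ge3$ and $R>0$.*

*(i) For every $\mathcal A\ne\mathcal M$ there is a source with*
$$C=E^*(\epsilon)=0,\qquad 0<\epsilon<1,$$
*and with $C_\pi\ge R$ for every cut $\pi$ that splits $\mathcal A$.*

*(ii) For $\mathcal A=\{1,2\}$, the source can be chosen so that $C_\pi\ge R$ for every partition $\pi$ that splits $\mathcal A$ and has fewer than $m$ parts.*

*For these sources, at every blocklength, one query finds any $\epsilon$-CR with probability at least $1-2\epsilon$.*

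The converse part follows from a general bound, which needs some notation. A *fractional partition* $\lambda$ assigns weights $\lambda_B\ge0$ to the nonempty proper subsets $B$ of $\mathcal M$, with $\sum_{B\ni i}\lambda_B=1$ for every $i$. Let $\Lambda(\mathcal A)$ consist of those $\lambda$ with $\lambda_B=0$ whenever $\mathcal A\subseteq B$. For the output $W$ of a channel with input $X_{\mathcal M}$, set
$$I_\lambda(X\mid W)=H(X_{\mathcal M}\mid W)-\sum_B\lambda_BH(X_B\mid X_{B^c},W),$$
$$\Phi(W)=\min_{\lambda\in\Lambda(\mathcal A)}I_\lambda(X\mid W).$$
For constant $W$, the value $\Phi(W)$ is the SK capacity and query exponent of [1], [2].

For two channel outputs $J$ and $W$, set
$$\Delta(J\|W)=\max\big[I(T\wedge J\mid U)-I(T\wedge W\mid U)\big],$$
where the maximum is over Markov chains $(U,T)-X_{\mathcal M}-(J,W)$. This is the one-way SK capacity of [4]. It is nonnegative, depends only on the two marginal channels, and vanishes if $J$ is a function of $W$. The alphabets of $U$ and $T$ can be bounded [17, Ch. 17], so $\Delta$ is continuous in the input distribution.

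**Theorem 2.** *Let $J_1,\dots,J_k$ be finite-valued outputs of channels with input $X_{\mathcal M}$. Let $D_1,\dots,D_k$ be sets of helpers, possibly empty. Put $Z_0=Z$ and $Z_s=(J_s,X_{D_s})$. Then for every $0<\epsilon<1$,*
$$E^*(\epsilon)\le\sum_{s=1}^k\Big[\Delta(J_s\|Z_{s-1})+I(X_{D_s}\wedge X_{D_s^c}\mid J_s)\Big]+\Phi(Z_k). \tag{2}$$

*Remark.* The choice $k=1$, $D_1=\emptyset$ gives $\Delta(J\|Z)+\Phi(J)$. This is the bound obtained by the method of [8] with one auxiliary variable, which is thus a strong converse. We show in Section V that
$$\Delta(J\|Z)+\Phi(J)\ge2^{-m}\min_\pi C_\pi \tag{3}$$
for every $J$, where the minimum is over the cuts that split $\mathcal A$. For the sources of Theorem 1, that bound is arbitrarily large while (2) is zero.

**Theorem 3.** *For every source and every $\mathcal A$, exactly one of the following holds.*

*(a) $E^*(\epsilon)\ge C>0$ for all $0<\epsilon<1$.*

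*(b) $C=0$, and for every $n$, every $\epsilon$-CR $L$ and every integer $N\ge1$, some query strategy satisfies*
$$\mathrm P\big(q(L\mid\mathbf F,Z^n)\le N\big)\ge1-\epsilon-\epsilon/N .$$

*In case (b), $E^*(\epsilon)=0$ for all $0<\epsilon<1$.*

**Definition 4.** Let $Y_e$, $e\in\mathcal E$, be independent and uniform on finite abelian groups. Let $X_i=(Y_e,\ e\in\mathcal E_i)$, where the sets $\mathcal E_i$ cover $\mathcal E$.

The source is *acyclic* if the terminals can be ordered so that, for each $i>1$, the set $O_i=\mathcal E_i\cap\bigcup_{j<i}\mathcal E_j$ is contained in a single $\mathcal E_j$ with $j<i$.

The side information is *covariant* if, for every value $t$ of $Y=(Y_e,\ e\in\mathcal E)$, there is a permutation $\sigma_t$ of the alphabet of $Z$ with
$$\mathrm P_{Z|Y}(\sigma_tz\mid y+t)=\mathrm P_{Z|Y}(z\mid y)\quad\text{for all }y,z .$$

Two-terminal finite linear sources and pairwise independent networks on trees are acyclic. Linear functions of $Y$ observed through additive noise or erasures are covariant. So are randomly chosen linear functions, if the querier knows the choice.

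**Theorem 4.** *For an acyclic source with covariant side information, and for every $\mathcal A$,*
$$C(\epsilon)=C,\qquad 0<\epsilon<1 .$$

## III. Technical Tools

We use two elementary facts. First, each event $\{\mathbf F=f\}$ is a product set in $(V_1,\dots,V_m)$, since each message constrains only its sender.

Second, if $q_0$ orders the values of an rv $L$ by decreasing conditional probability given $W$, then $q_0(l\mid w)\,\mathrm P(l\mid w)\le1$. Hence
$$H(L\mid W)\ge\mathbb E\log q_0(L\mid W). \tag{4}$$

The following achievability result is standard. It is obtained from independent repetitions, one Slepian–Wolf bin index, and privacy amplification [3], [4], [17, Ch. 17].

**Lemma 5.** *Suppose that communication $\mathbf F$ on $n$ samples leaves an rv $U_i$ at each terminal $i\in\mathcal A$, and let $U$ be one of these rvs. Then*
$$nC\ge H(U\mid\mathbf F,Z^n)-\max_{i\in\mathcal A}H(U\mid U_i,\mathbf F).$$

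The next lemma collects inequalities from [5], [16]. We include the proof because they are needed for an arbitrary joint distribution. The quantity $I_\lambda(V\mid W)$ is defined as before, with $V_i$ in place of $X_i$.

**Lemma 6.** *For any joint distribution of $(V_{\mathcal M},W)$ and any fractional partition $\lambda$:*

*(a) $I_\lambda(V\mid W)\ge\lambda_BI(V_B\wedge V_{B^c}\mid W)\ge0$ for every $B$.*

*(b) $I_\lambda(V\mid\mathbf F,W)\le I_\lambda(V\mid W)$.*

*(c) If $L$ is a function of $(V_{B^c},\mathbf F)$ whenever $\lambda_B>0$, then $H(L\mid\mathbf F,W)\le I_\lambda(V\mid\mathbf F,W)$.*

*Proof.* (a) For any ordering of the terminals, the chain rule gives
$$I_\lambda(V\mid W)=\sum_B\lambda_B\Big[\sum_{i\in B}H(V_i\mid V_{<i},W)-H(V_B\mid V_{B^c},W)\Big].$$
Every bracket is nonnegative. If the members of a given $B$ are listed first, its bracket equals $I(V_B\wedge V_{B^c}\mid W)$.

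(b) The difference $I_\lambda(V\mid W)-I_\lambda(V\mid\mathbf F,W)$ equals
$$H(\mathbf F\mid W)-\sum_B\lambda_BH(\mathbf F\mid V_{B^c},W).$$
A message sent from $B^c$ is determined by $V_{B^c}$ and the earlier messages, so
$$H(\mathbf F\mid V_{B^c},W)\le\sum_{t:\,i_t\in B}H(F_t\mid F^{t-1},W).$$
Multiply by $\lambda_B$ and sum over $B$.

(c) The hypothesis gives
$$I_\lambda(V\mid\mathbf F,W)=H(L\mid\mathbf F,W)+I_\lambda(V\mid L,\mathbf F,W).$$
The last term is nonnegative by (a). ∎

The last tool controls the effect of conditioning on an event, in the manner of [12].

**Lemma 7.** *Let $\mathcal G_n$ be an event determined by $V_{\mathcal M}$, with $\mathrm P(\mathcal G_n)\ge\eta>0$, and let $\mathrm Q=\mathrm P(\cdot\mid\mathcal G_n)$. Let $J^n$ and $W^n$ be outputs of fixed memoryless channels with input $X_{\mathcal M}^n$. Then, for a fixed $\lambda$ and any functions $L,\mathbf F$ of $V_{\mathcal M}$,*
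$$I^{\mathrm Q}_\lambda(V\mid W^n)\le nI_\lambda(X\mid W)+o(n), \tag{5}$$
$$H_{\mathrm Q}(L\mid\mathbf F,W^n)\le H_{\mathrm Q}(L\mid\mathbf F,J^n)+n\Delta(J\|W)+o(n). \tag{6}$$

*Proof.* Conditioning on $\mathcal G_n$ leaves the channels unchanged, and $D(\mathrm Q\|\mathrm P)\le\log(1/\eta)$. Let $\bar{\mathrm Q}$ be the average over $t$ of the distribution of $X_{\mathcal M,t}$ under $\mathrm Q$. Then
$$nD(\bar{\mathrm Q}\|\mathrm P_{X_{\mathcal M}})\le\log(1/\eta).$$
So $\bar{\mathrm Q}$ is supported within the support of $\mathrm P_{X_{\mathcal M}}$ and converges to $\mathrm P_{X_{\mathcal M}}$.

For (5), put $\lambda_{\rm sum}=\sum_B\lambda_B$ and write
$$I^{\mathrm Q}_\lambda(V\mid W^n)=(1-\lambda_{\rm sum})H_{\mathrm Q}(V_{\mathcal M},W^n)+\sum_B\lambda_BH_{\mathrm Q}(V_{B^c},W^n)-H_{\mathrm Q}(W^n).$$
Each entropy differs by at most $\log(1/\eta)$ from the $\mathrm Q$-expectation of $-\log\mathrm P$ of the same rvs. In the resulting combination, $-\log\mathrm P(\Omega_i)$ has coefficient
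$$1-\lambda_{\rm sum}+\sum_{B\not\ni i}\lambda_B=0 .$$
What remains is $n$ times the expectation, under input $\bar{\mathrm Q}$, of a fixed function of $(X_{\mathcal M},W)$. This function is bounded on the support of the source, and its $\mathrm P$-expectation is $I_\lambda(X\mid W)$. This proves (5).

For (6), put $U_t=(\mathbf F,J^{t-1},W_{t+1}^n)$. By the Csiszár sum identity [17, Ch. 17], the difference of the two entropies equals
$$\sum_{t=1}^n\big[I_{\mathrm Q}(L\wedge J_t\mid U_t)-I_{\mathrm Q}(L\wedge W_t\mid U_t)\big].$$
Here $(U_t,L)-X_{\mathcal M,t}-(J_t,W_t)$ is a Markov chain. Adding a uniform time index to $U_t$ bounds the sum by $n\Delta(J\|W)$ evaluated at input $\bar{\mathrm Q}$. Continuity of $\Delta$ gives (6). ∎

## IV. Achievability Proof of Theorem 1

**The building block.** Let $S$ be a uniform bit. Let $N_1,N_2$ be independent bits, independent of $S$, each equal to 1 with probability $p=1/10$. Put
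$$Y_1=S\oplus N_1,\qquad Y_2=S\oplus N_2,\qquad Z=Y_1+Y_2\in\{0,1,2\}.$$
The probability of $(y_1,y_2)$ given $S$ depends only on $y_1+y_2$. Thus
$$I(Y_1\wedge Y_2\mid S)=0,\qquad I(S\wedge Y_1,Y_2\mid Z)=0. \tag{7}$$
A *block of type* $(j;k,l)$ gives $S$ to terminal $j$, $Y_1$ to terminal $k$, $Y_2$ to terminal $l$, and $Z$ to the querier.

Suppose one party holds $(S,Y_1)$ and another holds $Y_2$. The first announces $N_1$. It sets $U=S$ if $N_1=1$, and $U=0$ otherwise.

Given $N_1=1$, there are two cases. If $N_2=0$, then $Z=1$ for both values of $S$. If $N_2=1$, then $Z=2-2S$. Hence
$$H(U\mid N_1,Z)=p(1-p),\qquad H(U\mid N_1,Y_2)=p\,h(p).$$
By Lemma 5, these two parties obtain a key of rate
$$p\big(1-p-h(p)\big)>1/25 .$$

Each source below is a product of independent blocks, with $\lceil25R\rceil$ blocks of each listed type. So the blocks of one type yield a key of rate at least $R$ between a party containing $j,k$ and a party containing $l$.

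**Part (i).** Fix a helper $j$. Use the types $(j;k,l)$ for all distinct $k,l\ne j$.

Consider a cut that splits $\mathcal A$. The part containing $j$ also contains some $k\in\mathcal A$, and the other part contains some $l\in\mathcal A$. The blocks of type $(j;k,l)$ give $C_\pi\ge R$.

**Part (ii).** Use the types $(j;k,l)$ for $3\le j\le m$ and all distinct $k,l<j$.

Let $\pi$ separate 1 from 2 and have fewer than $m$ parts. Some part $B$ contains terminals $k<j$, and necessarily $j\ge3$. For each $l\in\{1,2\}\setminus B$, the blocks of type $(j;k,l)$ give a key of rate $R$ between $B$ and the part containing $l$.

If $B$ contains 1 or 2, this is the required key. Otherwise $B$ holds two independent keys of equal length, one shared with each of the two parts, and it announces their modulo-2 sum. Both parts then know the first key, which remains secret. Hence $C_\pi\ge R$. ∎

## V. Converse Proofs

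**Proof of Theorem 2.** Let $E$ be $\epsilon$-achievable, and fix $\epsilon'>0$. Take $L$ and $\mathbf F$ as in Definition 2, and let
$$\mathrm Q=\mathrm P(\,\cdot\mid L_i=L,\ i\in\mathcal A).$$
Lemma 7 applies with $\eta=1-\epsilon$. Under $\mathrm Q$, the rv $L$ is a function of $(V_i,\mathbf F)$ for each $i\in\mathcal A$. For a channel output $W$, write
$$g(W)=H_{\mathrm Q}(L\mid\mathbf F,W^n).$$

*Step 1.* Use the strategy that orders the values of $L$ by decreasing conditional $\mathrm Q$-probability. Under $\mathrm Q$, it needs fewer than $\exp(nE)$ queries with probability at most $\epsilon'/(1-\epsilon)$. By (4),
$$g(Z_0)\ge nE\Big(1-\frac{\epsilon'}{1-\epsilon}\Big). \tag{8}$$

*Step 2.* By (6),
$$g(Z_{s-1})\le g(J_s)+n\Delta(J_s\|Z_{s-1})+o(n). \tag{9}$$

*Step 3.* We now reveal the helpers in $D=D_s$. If $D$ is empty, then $g(J_s)=g(Z_s)$. Otherwise, since $\mathcal A\subseteq D^c$, the rv $L$ is a function of $(V_{D^c},\mathbf F)$ under $\mathrm Q$. Therefore
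$$\begin{aligned}
g(J_s)-g(Z_s)&=I_{\mathrm Q}(L\wedge X_D^n\mid\mathbf F,J_s^n)\\
&\le I_{\mathrm Q}(V_{D^c}\wedge V_D\mid\mathbf F,J_s^n)\\
&\le I_{\mathrm Q}(V_{D^c}\wedge V_D\mid J_s^n)\\
&\le nI(X_D\wedge X_{D^c}\mid J_s)+o(n).
\end{aligned}\tag{10}$$
The last two inequalities are Lemma 6(b) and (5), for the fractional partition $\lambda_D=\lambda_{D^c}=1$. This fractional partition lies outside $\Lambda(\mathcal A)$.

*Step 4.* Let $\lambda\in\Lambda(\mathcal A)$ attain $\Phi(Z_k)$. Whenever $\lambda_B>0$, the set $B^c$ meets $\mathcal A$. Lemma 6(c), Lemma 6(b) and (5) give
$$g(Z_k)\le n\Phi(Z_k)+o(n). \tag{11}$$

Combine (8)–(11) for $s=1,\dots,k$ and divide by $n$. Letting $n\to\infty$ and then $\epsilon'\to0$ proves (2). ∎

**Converse part of Theorem 1.** For part (i), choose
$$(J_1,D_1)=(Z,\{j\}),\qquad(J_2,D_2)=(X_j,\emptyset).$$
Both $\Delta$ terms vanish, since $J_s$ is a function of $Z_{s-1}$. The second identity in (7), applied to each block, gives $I(X_j\wedge X_{\mathcal M\setminus\{j\}}\mid Z)=0$. By the first identity, the observations of the terminals are mutually independent given $X_j$, so $\Phi(X_j)=0$. Thus the right side of (2) is zero.

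For part (ii), call a block of type $(j;k,l)$ a block of *level* $j$. Let $S^{(j)}$ and $Z^{(j)}$ collect the rvs $S$ and $Z$ of all blocks of level $j$. For $2\le j\le m$, put
$$J^{[j]}=\big(S^{(m)},\dots,S^{(j+1)},\,Z^{(j)},\dots,Z^{(3)}\big).$$
Thus $J^{[m]}=Z$ and $J^{[2]}=(S^{(m)},\dots,S^{(3)})$. Apply Theorem 2 to the sequence
$$(J^{[m]},\{m\}),\ (J^{[m-1]},\{m-1\}),\ \dots,\ (J^{[3]},\{3\}),\ (J^{[2]},\emptyset).$$
Since $J^{[j-1]}$ is a function of $(J^{[j]},X_j)$, all the $\Delta$ terms vanish.

Next, for $j\ge3$,
$$I(X_j\wedge X_{\mathcal M\setminus\{j\}}\mid J^{[j]})=0 .$$
The blocks are conditionally independent given $J^{[j]}$, so it is enough to check each block.

- In a block of level above $j$, the bit $S$ is given, and the first identity in (7) applies.
- In a block of level $j$, the sum $Z$ is given, and the second identity applies.
- A block of level below $j$ gives nothing to terminal $j$.

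Finally, all terminals are mutually independent given $J^{[2]}$, so $\Phi(J^{[2]})=0$. Again the right side of (2) is zero.

The assertion about one query is Theorem 3(b) with $N=1$. ∎

**Proof of (3).** Fix $i\in\mathcal A$ and $\lambda\in\Lambda(\mathcal A)$. Some set $B\ni i$ has $\lambda_B\ge2^{-m}$, and the cut $\pi=(B,B^c)$ then splits $\mathcal A$. By Lemma 6(a),
$$I_\lambda(X\mid J)\ge2^{-m}I(X_B\wedge X_{B^c}\mid J).$$
Theorem 2, applied to the two-terminal source $(X_B,X_{B^c},Z)$, gives
$$C_\pi\le\Delta(J\|Z)+I(X_B\wedge X_{B^c}\mid J).$$
Since $\Delta\ge0$, (3) follows. ∎

## VI. Sources of Zero Capacity

Consider nonnegative functions $a_i^0,a_i^1$ of $x_i^n$ for $i\in\mathcal A$, and $a_j$ of $x_j^n$ for $j\notin\mathcal A$. For $s\in\{0,1\}^{\mathcal A}$, put
$$p_s(z^n)=\sum_{x_{\mathcal M}^n}\mathrm P(x_{\mathcal M}^n,z^n)\prod_{i\in\mathcal A}a_i^{s_i}(x_i^n)\prod_{j\notin\mathcal A}a_j(x_j^n),\qquad P_s=\sum_{z^n}p_s(z^n).$$
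Let $\mathbf 0,\mathbf 1$ be the constant patterns, and let $\bar s$ be the complement of $s$.

**Lemma 8.** *If $C=0$, then for all $n$ and all such functions,*
$$\sum_{z^n}\sqrt{p_{\mathbf 0}(z^n)p_{\mathbf 1}(z^n)}\le\max_{s\ne\mathbf 0,\mathbf 1}\sqrt{P_sP_{\bar s}}. \tag{12}$$

*Proof.* Suppose that the left side $\beta$ exceeds the right side $\gamma$. By scaling, assume $a_i^0+a_i^1\le1$ and $a_j\le1$. Then $\gamma<\beta\le1$.

The terminals process $2k$ independent groups of $n$ samples. On each group, a terminal $i\in\mathcal A$ outputs $b\in\{0,1\}$ with probability $a_i^b$, and otherwise fails. A helper $j$ succeeds with probability $a_j$. A terminal in $\mathcal A$ accepts if its outputs are $0^k1^k$ or $1^k0^k$. A helper accepts if it always succeeds.

The communication $\mathbf F$ consists of the acceptance decisions. If all accept, $U_i$ is the first output of terminal $i$; otherwise $U_i=0$. Let $U$ be one of the $U_i$.

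The probability that all accept with pattern $s$ is $(P_sP_{\bar s})^k$. So all accept and the $U_i$ disagree with probability at most $2^m\gamma^{2k}$. Using $h(t)\le t\log(e/t)$, we get
$$\max_iH(U\mid U_i,\mathbf F)\le O(k)\,\gamma^{2k}. \tag{13}$$

Now let $\tau=\sqrt{p_{\mathbf 0}p_{\mathbf 1}}/\beta$, and choose $k$-types $\tau_k\to\tau$ within its support. Consider the querier's sequences whose two halves both have type $\tau_k$. Each has the same probability jointly with acceptance in pattern $\mathbf 0$ as jointly with acceptance in pattern $\mathbf 1$. The sum of this common probability over all such sequences is
$$\exp\Big(2k\Big[H(\tau)+\sum_{z^n}\tau(z^n)\log\sqrt{p_{\mathbf 0}(z^n)p_{\mathbf 1}(z^n)}\Big]-o(k)\Big)=\beta^{2k}\exp(-o(k)).$$
Since $h(t)\ge2\min\{t,1-t\}$, it follows that
$$H(U\mid\mathbf F,Z^{2kn})\ge\beta^{2k}\exp(-o(k)).$$
For large $k$ this exceeds (13), and Lemma 5 gives $C>0$. ∎

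**Proof of Theorem 3.** Only the case $C=0$ needs proof. Call one terminal of $\mathcal A$ the leader.

Extend $\mathbf F$ to $\mathbf F'$ as follows. The leader announces a hash of its estimate, with values in $\{1,\dots,N\}$. Every other terminal in $\mathcal A$ announces whether its own estimate has the same hash. Call the transcript *accepted* if all match. Averaging over a uniformly random hash function shows that, for some fixed one,
$$\mathrm P(\text{accepted, and the }L_i\text{ are not all equal})\le\epsilon/N. \tag{14}$$

Fix an accepted transcript $f$. For each $z^n$, put
$$\mu(l)=\mathrm P(\mathbf F'=f,\ Z^n=z^n,\ L_i=l\text{ for all }i\in\mathcal A),$$
and let $\bar\mu=\sum_l\mu(l)$ and $\mu^*=\max_l\mu(l)$.

Let $c$ color the possible values of the estimates with 0 and 1. Since $\{\mathbf F'=f\}$ is a product set, the probabilities
$$\mathrm P\big(\mathbf F'=f,\ Z^n=z^n,\ c(L_i)=s_i\text{ for all }i\in\mathcal A\big)$$
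have the form $p_s(z^n)$. Put $\mu_b=\sum_{l:\,c(l)=b}\mu(l)$. Then $\mu_0\le p_{\mathbf 0}(z^n)$ and $\mu_1\le p_{\mathbf 1}(z^n)$. By (12) and the inequality of arithmetic and geometric means,
$$\sum_{z^n}\sqrt{\mu_0\mu_1}\le\tfrac12\,\mathrm P(\mathbf F'=f,\text{ the }L_i\text{ are not all equal}). \tag{15}$$

For a uniformly random coloring, and whenever $\bar\mu>0$,
$$\mathbb E\sqrt{\mu_0\mu_1}\ge\frac{2\,\mathbb E[\mu_0\mu_1]}{\bar\mu}=\frac{\bar\mu^2-\sum_l\mu(l)^2}{2\bar\mu}\ge\frac{\bar\mu-\mu^*}2 .$$
Average (15) over the coloring and sum over accepted $f$. With (14), this yields
$$\sum_{f\text{ accepted}}\ \sum_{z^n}(\bar\mu-\mu^*)\le\epsilon/N. \tag{16}$$

Each value of $\mathbf F$ has at most $N$ accepted extensions. For each of them, the querier asks about a value $l$ that maximizes $\mu(l)$. When all the $L_i$ equal $L$, the transcript is accepted. By (16), the probability that this happens and the queries miss $L$ is at most $\epsilon/N$. This proves (b).

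Choosing $N$ with $\epsilon(1+1/N)<1$ gives $E^*(\epsilon)=0$. ∎

The proof uses $C=0$ only through (12). Hence (12), for all $n$ and all functions, is also sufficient for $C=0$.

## VII. Strong Converse for Secret Key Capacity

For the sources of Definition 4, the terminals can reproduce with certainty the state that follows any one transcript, however unlikely that transcript is. The device of publishing a difference goes back to Maurer [3].

**Lemma 9.** *Consider an acyclic source with covariant side information. Let $K_i=K_i(V_i,\mathbf F)$ for $i\in\mathcal A$, and let $K$ be one of these rvs. Then for every $f$ of positive probability,*
$$nC\ge H(K\mid Z^n,\mathbf F=f)-\max_{i\in\mathcal A}H(K\mid K_i,\mathbf F=f).$$

*Proof.* Here $y$ denotes a value of $Y^n$, and $\sigma_t$ acts coordinatewise. Put $O_1=\emptyset$ and $\mathcal N_i=\mathcal E_i\setminus O_i$.

Since $\{\mathbf F=f\}$ is a product set, the conditional distribution $\nu$ of $(Y^n,\Omega_{\mathcal M})$ given this event has the form
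$$\nu(y,\omega)=\prod_ia_i(y_{\mathcal E_i},\omega_i).$$
The variables $(y_{\mathcal N_m},\omega_m)$ occur only in $a_m$. Summing over them leaves a function of $y_{O_m}$, which by acyclicity can be absorbed into an earlier factor. Repeating this step gives
$$\nu(y,\omega)=\prod_{i=1}^m\nu_i(y_{\mathcal N_i},\omega_i\mid y_{O_i}).$$

Consider a new protocol in which the terminals speak once each, in order. Terminal $i$ does the following.

1. It computes $Y'_e=Y_e^n-T_e$ for $e\in O_i$, from the earlier announcements.
2. It draws $(Y'_{\mathcal N_i},\Omega_i')$ from $\nu_i(\cdot\mid Y'_{O_i})$.
3. It announces $T_e=Y_e^n-Y'_e$ for $e\in\mathcal N_i$.

The rv $Y^n_{\mathcal N_i}$ is uniform and independent of everything generated up to the second step. By induction, $(Y',\Omega')$ has distribution $\nu$ and is independent of $T=(T_e,\ e\in\mathcal E)$.

Put $Z'=\sigma_T^{-1}Z^n$. By covariance, the conditional distribution of $Z'$ given $(Y',\Omega',T)$ is $\mathrm P^n_{Z|Y}(\cdot\mid Y')$. Thus $(Y',\Omega',Z')$ is independent of $T$ and is distributed as $(Y^n,\Omega,Z^n)$ given $\mathbf F=f$. The querier's view $(T,Z^n)$ is equivalent to $(T,Z')$.

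Each terminal $i\in\mathcal A$ now evaluates $K_i$ on its primed variables and $f$. Lemma 5 gives the claim. ∎

**Proof of Theorem 4.** Let $R>0$ be $\epsilon$-achievable, with keys $K$ and estimates $K_i$. We may assume that the estimates take values in the range of $K$.

Extend $\mathbf F$ to $\mathbf F'$ as in the proof of Theorem 3, with $N=n$ and with the holder of $K$ as leader. Let $\mathcal G$ be the event of acceptance. Then $\mathrm P(\mathcal G)\ge1-\epsilon$. By (14) and Fano's inequality,
$$H(K\mid K_i,\mathbf F',\mathcal G)\le1+\frac{\log\|K\|}{n(1-\epsilon)}. \tag{17}$$

On $\mathcal G$, the first $\gamma$ queries of a strategy based on $(\mathbf F',Z^n)$ lie in a list of at most $n\gamma$ values determined by $(\mathbf F,Z^n)$. Take $\gamma=\|K\|/n^2$. By (1), these queries find $K$ with conditional probability $o(1)$ given $\mathcal G$. Hence (4) gives
$$H(K\mid\mathbf F',Z^n,\mathcal G)\ge(1-o(1))\big(\log\|K\|-2\log n\big). \tag{18}$$

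Apply Lemma 9 to each accepted transcript, bound the maximum there by a sum, and average given $\mathcal G$. By (17) and (18),
$$nC\ge(1-o(1))\log\|K\|-O(\log n).$$
Therefore $R\le C$. ∎

## VIII. Discussion

### A. The role of helpers

Without side information, (3) with constant $J$ and the formula of [2] show that the capacity is at least $2^{-m}$ times the smallest relevant cut capacity. Theorem 1 rules out any such inequality with side information.

The reason is visible in (10). The cut between the helpers and the remaining terminals does not split $\mathcal A$, so it does not bound the capacity by itself. It does bound the value to the querier of learning the helpers' signals. After learning them, the querier can discard a different part of its side information and expose a conditional independence that was unavailable before.

### B. What remains open

Theorem 1 needs a helper. When $\mathcal A=\mathcal M$, we do not know whether positive capacity across every cut implies $C>0$.

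The strong converse for a general source is not settled here, even for two terminals. We have proved $C(\epsilon)=C$ when $C=0$, when (2) is tight, and for the sources of Theorem 4. In the first two cases $E^*(\epsilon)=C$ as well. In the third, the proof uses the requirement that the key be the estimate of some terminal, and we make no claim about $E^*(\epsilon)$. Throughout, the secrecy error tends to zero while the probability of disagreement stays fixed, as in [1].
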